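\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\rad}{{\rm rad}}

\begin{document}

\title{Gelfand Widths of Symmetric Classes: Sharp Order, Optimality of Gaussian Measurements, and Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study recovery from $n$ linear measurements over a class in $\bbR^N$ that is invariant under permutations and sign changes of the coordinates. Gaussian measurements are known to be optimal for $\ell_p$ balls, and we ask whether they are optimal for every such class. For all symmetric norms and quasi-norms satisfying a compressibility condition, we prove that they are, up to a constant factor, whenever the optimal error is polynomially small in $N/n$. In this range we obtain an explicit formula for the order of the Gelfand width, with all logarithmic factors. It applies to intersections of $\ell_1$ and $\ell_p$ balls, to sorted $\ell_1$ balls, and to critical Lorentz balls. The lower bound comes from a potential argument that builds a vector with a prescribed multiscale profile in the kernel of an arbitrary matrix. We also show that neither hypothesis can be dropped. In particular, there is a symmetric convex class on which a sparse matrix outperforms Gaussian matrices by a power of $n$.
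\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the \emph{optimal recovery problem} in which an unknown vector $x$ from a class $K\subset\bbR^N$ is to be reconstructed from $Ax$, where $A\in\bbR^{n\times N}$ and $n\le N/2$. Suppose $K$ is the unit ball of a norm or quasi-norm. Up to a constant factor, the smallest worst-case Euclidean error for a given matrix, and the smallest such error over all matrices, are
\begin{equation}\label{eq:width}
\rad(K,A)=\sup_{x\in K\cap\ker A}\|x\|_2 \qquad\text{and}\qquad d^n(K)=\inf_{A\in\bbR^{n\times N}}\rad(K,A),
\end{equation}
respectively \cite{donoho,fpru}. The second quantity is the \emph{Gelfand width} of $K$. We are interested in \emph{symmetric} classes, for which membership depends only on the sorted magnitudes $x_1^*\ge\cdots\ge x_N^*$ of the entries. Such a class describes how fast the coefficients of a signal decay and says nothing about where the large ones are.

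The classical examples are the balls $B_p$ of $\ell_p^N$. By the work of Kashin \cite{kashin}, Gluskin \cite{gluskin}, and Garnaev and Gluskin \cite{gg},
\begin{equation}\label{eq:classical}
d^n(B_1)\asymp 1\wedge\sqrt{\frac{\log(eN/n)}{n}},\qquad d^n(B_p)\asymp 1\wedge\frac{N^{1-1/p}}{\sqrt n}\quad(1<p<2).
\end{equation}
A matrix with independent Gaussian entries attains both rates. These results, with their extension to $p<1$ in \cite{fpru}, are the basis for the optimality of compressed sensing. This paper asks how far they extend: \emph{what is the Gelfand width of a general symmetric class, and do Gaussian measurements attain it?}

\subsection{Random versus Optimal Measurements}

Upper bounds are available in great generality. The radius $\rad(K,G)$ for a Gaussian matrix $G$ is controlled by localized Gaussian widths \cite{pt,gordon}, and these have been computed for several symmetric families in \cite{glmp}. Recent work gives sharper descriptions of random sections \cite{gltv,mourtada}.

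The comparison with the \emph{best} matrix is much less complete. It is a recurring question in convex geometry and in information-based complexity; see the survey \cite{su}. For general convex bodies, the existence of one small section implies that random sections are small, but with a larger codimension and a loss that grows with $N/n$ \cite{gmt,vershynin,lpt}. Precise comparisons are known for ellipsoids and $\ell_p$-ellipsoids \cite{hknpu,hps,gltv}. There Gaussian measurements can be far from optimal, because some coordinates matter more than others. A symmetric class has no preferred coordinates, so it is natural to expect that Gaussian measurements are always optimal for it.

\subsection{Optimality and Related Literature}

We prove that this expectation is correct for compressible classes at polynomial accuracy, and that it is false in general. The relevant quantity is
\begin{equation}\label{eq:rho}
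\rho_n(K)=\frac1{\sqrt n}\,\sup_{u\in K}\ \sum_{i=n+1}^N u_i^*\sqrt{\log(eN/i)}.
\end{equation}
Under Assumption \ref{as:main} below, we show that for every fixed $\delta>0$, with high probability,
\begin{equation}\label{eq:summary}
\rho_n(K)\wedge(n/N)^{\delta}\ \lesssim\ d^n(K)\ \le\ \rad(K,G)\ \lesssim\ \rho_n(K).
\end{equation}
It follows that if any matrix achieves an error that is polynomially small in $N/n$, then a Gaussian matrix is optimal up to a constant. We then give two counterexamples. When a small uniform noise floor is added to $B_1$, a sparse matrix beats Gaussian matrices by a factor of order at least $n^{1/8}$. When $\rho_n(K)$ is of constant order, $d^n(K)$ can tend to zero even for a compressible class.

The new part of \eqref{eq:summary} is the lower bound. There are two classical methods for such bounds. The first packs sparse vectors in the quotient space $\bbR^N/\ker A$, or applies Carl's inequality to entropy numbers \cite{gg,cp,fpru}. It produces the logarithm in \eqref{eq:classical}, but the width can be much larger than the entropy number. The second is Gluskin's averaging over the symmetry group \cite{gluskin}. It handles vectors with large support, but it is a second moment argument and produces no logarithm. Estimates for classes of symmetric spaces, including Lorentz and Orlicz spaces, were obtained by Hinrichs and Michels \cite{hm}, and intersections of balls were studied by Vasil'eva \cite{vasileva}. These are the closest earlier results that we know. Formula \eqref{eq:rho} asks for more than either method gives: a logarithmic gain at support sizes far above $n$, and contributions from different support sizes that add up.

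We obtain both by constructing the kernel vector directly. The construction borrows three known devices. We select columns greedily by averaging leverage scores against a potential, as in Batson, Spielman and Srivastava \cite{bss}. We update a measure by mean-zero linear tilts and pay for them in entropy, as in Eldan's stochastic localization \cite{eldan}. We freeze variables that become too large, as in discrepancy walks \cite{lm}. The additional step is a pigeonhole argument over step sizes, which controls the columns of an arbitrary matrix using only second moments.

\subsection{Organization of the Paper}

Section \ref{sec:main} states the matching bounds and explains the ideas behind them. Section \ref{sec:examples} contains the examples and the two counterexamples. Section \ref{sec:disc} describes what remains open. The proofs are in Section \ref{sec:proofs}, and two standard lemmas are proved in Appendix \ref{sec:technical}.

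\section{Gelfand Widths of Compressible Classes}\label{sec:main}

\subsection{Notation and Preliminaries}

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $\|x\|_0$ for the number of nonzero entries of $x$, and $x^*$ for the nonincreasing rearrangement of $(|x_i|)$. The standard basis is $e_1,\dots,e_N$, and ${\bf 1}_m=e_1+\cdots+e_m$. Inequalities between vectors are entrywise. The symbols $c,C,\lesssim,\gtrsim,\asymp$ involve positive constants that may depend on fixed parameters such as $p,\kappa,\delta$, but never on $n$, $N$, or the particular class. We always assume $1\le n\le N/2$ and put
\[
L=\log(eN/n),\qquad w_i=\sqrt{\log(eN/i)}.
\]
For an integer $t\ge1$ and a vector $x$ with $t\|x\|_0\le N$, the dilation $D_tx$ is given by $(D_tx)_i=x^*_{\lceil i/t\rceil}$. It repeats each entry of $x^*$ exactly $t$ times.

\begin{Assumption}[Compressible symmetric class]\label{as:main}
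The set $K$ is the unit ball of a quasi-norm $\|\cdot\|_K$ on $\bbR^N$ with $\|e_1\|_K=1$. For some $\kappa\ge1$ and $1\le p<2$, the following hold.
\begin{enumerate}
\item $\|x+x'\|_K\le\kappa(\|x\|_K+\|x'\|_K)$, and $\|x\|_K\le\|x'\|_K$ whenever $x^*\le (x')^*$.
\item Whenever $D_tx$ is defined,
\begin{equation}\label{eq:dilation}
\kappa^{-1}t^{1/p}\|x\|_K\le\|D_tx\|_K\le\kappa t\|x\|_K.
\end{equation}
\end{enumerate}
\end{Assumption}

For a normalized symmetric \emph{norm}, everything here is automatic except the first inequality in \eqref{eq:dilation}. That inequality is the finite-dimensional form of having upper Boyd index less than $2$. It implies that members of $K$ obey the power law $x_i^*\le\kappa i^{-1/p}$.

\subsection{Upper and Lower Bounds}

We begin with the upper bound, which is a routine consequence of Gordon's theorem \cite{gordon}. We include it to identify the form \eqref{eq:rho}.

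\begin{Theorem}[Gaussian measurements]\label{th:upper}
Let $G\in\bbR^{n\times N}$ have independent standard normal entries. With probability at least $1-e^{-cn}$, where $c$ is absolute, every $K$ satisfying Assumption \ref{as:main} obeys
\[
\rad(K,G)\le C(\kappa)\,\rho_n(K).
\]
\end{Theorem}

Our main result is that no other matrix does substantially better.

\begin{Theorem}[Lower bound for arbitrary measurements]\label{th:lower}
Suppose $K$ satisfies Assumption \ref{as:main}, and let $\delta>0$. Then
\[
d^n(K)\ge c(p,\kappa,\delta)\,\big\{\rho_n(K)\wedge(n/N)^\delta\big\}.
\]
Moreover, if either $\rho_n(K)$ or $d^n(K)$ is at most $B(n/N)^\delta$, then
\begin{equation}\label{eq:sharp}
d^n(K)\asymp\rho_n(K),
\end{equation}
with constants depending only on $p,\kappa,\delta,B$.
\end{Theorem}

\begin{Remark}[Interpretation]\rm
The event in Theorem \ref{th:upper} does not depend on $K$. Thus one Gaussian matrix is optimal for all classes covered by \eqref{eq:sharp} at once. Any decoder that returns a point of $K$ consistent with the data has error at most $2\kappa\,\rad(K,G)$. For convex $K$, minimizing $\|\cdot\|_K$ subject to the measurements is therefore optimal among all matrices and all decoders, up to a constant. The exponent $\delta$ can be any fixed positive number.
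\end{Remark}

\subsection{Proof Sketches}\label{sec:sketch}

We seek a kernel vector of the form $y-z$. The \emph{head} $y$ is very sparse and carries the Euclidean norm. The \emph{tail} $z$ cancels the measurements of $y$, and its rearrangement follows a vector $u$ that is nearly extremal in \eqref{eq:rho}. We divide the tail into levels, where level $k$ has effective support size $2^{-k}N$. The following lemma is the core of the paper. It makes no assumption on the matrix and does not involve $K$.

\begin{Lemma}[Multiscale cancellation]\label{lm:core}
For every $0<\delta\le1/2$ there are $c_0,J_0>0$, depending only on $\delta$, with the following property. Let $J\ge J_0$ be an integer, $N\ge2^{J-1}$, $A\in\bbR^{n\times N}$, and $\mu_1,\dots,\mu_J\ge0$. Then there are $y,z_1,\dots,z_J\in\bbR^N$ such that
\begin{equation}\label{eq:core}
Ay=\sum_{k=1}^J\mu_kAz_k,\qquad \|y\|_0\le2^{\delta J},\qquad \|y\|_2=\frac{c_0}{\sqrt n}\sum_{k=1}^J\mu_k\sqrt k,
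\end{equation}
and $\|z_k\|_1\le1$, $\|z_k\|_2^2\le2^k/N$ for every $k$.
\end{Lemma}

To prove it, we represent each level by a measure on the signed coordinate vectors, initially uniform. Each step adds two entries of size $\xi$ to $y$ and tilts the measures so that the first identity in \eqref{eq:core} is preserved. A leverage score argument lets us do this at an entropy cost of order $kn\xi^2$ for a typical level $k$. That level can afford entropy of order $k$, so the process can run until $\sum\xi^2\asymp1/n$.

The difficulty is that a tilt may make some weights negative, which increases the $\ell_1$ norm. For a single step size, the second moment bound controls this increase only up to an extra factor $J$. However, the increases for different dyadic step sizes come from essentially different parts of the second moment. Among about $\delta J/4$ step sizes, one therefore avoids the extra factor. Small steps make the head less sparse, and this is the source of the term $(n/N)^\delta$ in Theorem \ref{th:lower}.

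The second lemma puts the levels together. It is the only place where $p<2$ is used.

\begin{Lemma}[Assembling the tail]\label{lm:assemble}
Suppose $K$ satisfies Assumption \ref{as:main} and $u=u^*\in K$. For $1\le k\le J$ put
\begin{equation}\label{eq:levels}
m_k=2^{-k}N,\qquad \alpha_k=u_{\lceil m_k\rceil},\qquad \mu_k=m_k(\alpha_k-\alpha_{k-1}),
\end{equation}
where $\alpha_0=0$. If $\|z_k\|_0\le4m_k$ and $\|z_k\|_2\le2/\sqrt{m_k}$ for every $k$, then $\|\sum_k\mu_kz_k\|_K\le C(p,\kappa)$.
\end{Lemma}

\section{Examples and Exceptions}\label{sec:examples}

\subsection{Sharp Orders for Specific Classes}

Theorem \ref{th:lower} reduces the width to the maximization of a linear function over nonincreasing vectors in $K$. Here are three cases.

\begin{Corollary}[Three families]\label{co:examples}
Fix $1<p<2$ and $\delta>0$, and let $p'=p/(p-1)$.
\begin{enumerate}
\item Let $1\le\Lambda\le N^{1/p'}$. Provided the right side is at most $(n/N)^\delta$,
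\[
d^n(B_p\cap\Lambda B_1)\asymp\frac{\Lambda}{\sqrt n}\sqrt{\log\frac{eN}{n\vee\Lambda^{p'}}}.
\]
\item Let $\|x\|_K=\sum_i\lambda_ix_i^*$ with $1=\lambda_1\ge\cdots\ge\lambda_N\ge0$. Put $\Lambda_m=\sum_{i\le m}\lambda_i$, and suppose $\Lambda_mm^{-1/p}$ is nondecreasing. Provided the right side is at most $(n/N)^\delta$,
\[
d^n(K)\asymp\frac1{\sqrt n}\max_{n\le m\le N}\frac{m\sqrt{\log(eN/m)}}{\Lambda_m}.
\]
\item Let $\|x\|_K=(\sum_i i^{r-1}(x_i^*)^r)^{1/r}$ be the Lorentz quasi-norm of $\ell_{1,r}$, with $1<r<\infty$ fixed. If $N\le n^B$ for a fixed $B$, then
\[
d^n(K)\asymp n^{-1/2}\{\log(eN/n)\}^{3/2-1/r}.
\]
\end{enumerate}
\end{Corollary}

\begin{Remark}[Comparison with entropy bounds]\rm
In Part 1, the $n$th entropy number of the class is at most that of $B_p$, which has order $(L/n)^{1/p-1/2}$ when $n\ge L$ \cite{schutt}. If $\Lambda^{p'}$ exceeds $n$ by a power of $n$, the width is polynomially larger than this. The logarithm is nevertheless present, and it fades as $\Lambda$ grows to $N^{1/p'}$. Part 1 thus connects the two formulas in \eqref{eq:classical}. In Part 3, no single level contributes more than $\sqrt{L/n}$. The extra factor $L^{1-1/r}$ comes from adding the levels.
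\end{Remark}

\subsection{Where the Gaussian Rate Is Not Optimal}

Symmetry and convexity alone do not make Gaussian measurements optimal. The class below consists of vectors in the $\ell_1$ ball with a uniformly small perturbation added.

\begin{Theorem}[Noise floor]\label{th:floor}
Let $q$ be a sufficiently large prime, $N=q^2$, and $n=q\lceil q^{1/3}\rceil$. For $n^{-1/8}\le\eta\le1$, let
\[
K=B_1+\frac{\eta\sqrt n}{N}B_\infty.
\]
Then $\rho_n(K)\asymp\eta$, and $\rad(K,G)\gtrsim\eta$ with probability at least $1-2e^{-cn}$. On the other hand, $d^n(K)\lesssim n^{-1/8}$.
\end{Theorem}

With $\eta=1$, Gaussian measurements leave a constant error while the optimal error tends to zero polynomially. With $\eta=n^{-1/16}$, both errors are polynomially small in $N/n$ and the gap is still a power of $n$. So the first inequality in \eqref{eq:dilation} cannot be removed from Theorem \ref{th:lower}. The next result shows that the term $(n/N)^\delta$ cannot be replaced by $1$.

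\begin{Theorem}[Low accuracy]\label{th:low}
Let $q$ be a sufficiently large prime, $n=q^2$, $N=q^4$, and $K=B_{3/2}\cap\sqrt{n/\log n}\,B_1$. Then $K$ satisfies Assumption \ref{as:main} with $p=3/2$ and $\kappa=1$, and
\[
\rho_n(K)\asymp1,\qquad d^n(K)\lesssim(\log n)^{-1/8}.
\]
\end{Theorem}

Both upper bounds use incidence matrices of polynomials over a finite field, as in DeVore \cite{devore}.

\section{Discussions}\label{sec:disc}

We have determined the order of the Gelfand width of every class satisfying Assumption \ref{as:main} in the range of polynomial accuracy. This is not a formula for all symmetric bodies and all dimensions, and three cases are left open.

First, Theorem \ref{th:lower} does not give the order when the error is small but not polynomially small in $N/n$. This includes the case where $N$ grows faster than every power of $n$. Theorem \ref{th:low} shows that some restriction is needed, but we do not know the weakest one. For $B_1$ itself, \eqref{eq:classical} holds without restriction.

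Second, we have no sharp formula without compressibility. By Theorem \ref{th:floor}, such a formula cannot be governed by Gaussian matrices alone.

Third, the upper inequality in \eqref{eq:dilation} excludes $B_p$ for $p<1$. Those balls are covered by \cite{fpru}, but general quasi-norms of that kind are not treated here.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lm:core}}

We may assume that some $\mu_k$ is positive. Discard each level with $\mu_k\sqrt k<(2J)^{-1}\sum_l\mu_l\sqrt l$, and set $z_k=0$ for it. At least half of the sum remains. After rescaling, the numbers $\beta_k=\mu_k\sqrt k$ of the remaining levels satisfy
\[
\sum_k\beta_k=1,\qquad \beta_k\ge\frac1{2J}.
\]
From now on $k$ ranges over these levels. It is enough to find vectors with $Ay=\sum_k\mu_kAz_k$ and
\begin{equation}\label{eq:goal}
\|y\|_0\le2^{\delta J},\qquad\|y\|_2^2\gtrsim1/n,\qquad\|z_k\|_1\lesssim1,\qquad\|z_k\|_2^2\lesssim2^k/N.
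\end{equation}
Multiplying all of them by a common small factor then gives the lemma.

\paragraph{State and potential.}
Let $\Omega=\{\pm e_1,\dots,\pm e_N\}$ and $h_k=e^{1+k/4}/(2N)$. The state consists of $y\in\bbR^N$ and two vectors $\nu_k,\gamma_k\in\bbR^\Omega$ for each level. Put
\[
z_k=\sum_{\omega\in\Omega}\{\nu_k(\omega)+\gamma_k(\omega)\}\,\omega.
\]
We start from $y=0$, $\nu_k\equiv1/(2N)$, $\gamma_k=0$, and maintain
\begin{equation}\label{eq:invariant}
Ay=\sum_k\mu_kAz_k,\qquad\sum_\omega\{\nu_k(\omega)+\gamma_k(\omega)\}=1,\qquad0\le\nu_k\le2h_k.
\end{equation}
Let $\psi(t)=t\log(2Nt)-t+1/(2N)$ for $t\ge0$. This function is nonnegative, and $\psi(t)\ge kt/4$ for $t>h_k$. Since $\log(1+\theta)\le\theta$, it also satisfies
\begin{equation}\label{eq:psi}
\frac{\psi(t+t\theta)+\psi(t-t\theta)}2-\psi(t)=\frac t2\big\{(1+\theta)\log(1+\theta)+(1-\theta)\log(1-\theta)\big\}\le t\theta^2
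\end{equation}
for $|\theta|\le1$. Define
\[
\Phi_k=\frac1k\sum_\omega\psi(\nu_k(\omega))+\frac{\|\gamma_k\|_2^2}{kh_k}+\|\gamma_k\|_1,\qquad\Phi=\sum_k\beta_k\Phi_k.
\]
Initially $\Phi=0$. The step sizes will be taken from the set
\[
\Xi=\{2^{-l}\xi_0:0\le l<W\},\qquad\text{where}\quad W=\lceil\delta J/4\rceil,\quad\xi_0^2=\frac{\tau}{J^2n},\quad\tau=\frac{\delta}{10^4}.
\]
We now describe one step from a state with $\Phi\le1/32$ and $\|y\|_0\le2^{\delta J}$.

\paragraph{Choice of two coordinates.}
Call level $k$ \emph{active} if $\Phi_k\le1/16$. By Markov's inequality, the active levels have total $\beta$-weight at least $1/2$. For an active level let $\Omega_k=\{\omega:0<\nu_k(\omega)\le h_k\}$. Then
\begin{equation}\label{eq:mass}
\sum_{\omega\in\Omega_k}\nu_k(\omega)\ge1-\|\gamma_k\|_1-\frac4k\sum_\omega\psi(\nu_k(\omega))\ge1-4\Phi_k\ge\frac34.
\end{equation}
Let $\bar a_k$ be the average of $A\omega$ over $\Omega_k$ with weights proportional to $\nu_k$, and set
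\[
b_{k\omega}=A\omega-\bar a_k,\qquad\Sigma=\sum_{k\text{ active}}\beta_k\sum_{\omega\in\Omega_k}\nu_k(\omega)\,b_{k\omega}b_{k\omega}^\top.
\]
With $\Sigma^+$ the pseudoinverse,
\[
\sum_{k\text{ active}}\beta_k\sum_{\omega\in\Omega_k}\nu_k(\omega)\,b_{k\omega}^\top\Sigma^+b_{k\omega}={\rm rank}(\Sigma)\le n.
\]
So the inner sum is at most $2n$ for some active level $k_0$. By \eqref{eq:mass} and Markov's inequality, the points $\omega\in\Omega_{k_0}$ with $b_{k_0\omega}^\top\Sigma^+b_{k_0\omega}\le4n$ have $\nu_{k_0}$-mass at least $1/4$. Each coordinate accounts for at most $2h_J$ of this mass. These points therefore involve at least
\[
\frac1{8h_J}\ge\frac{(2e^{-1/4})^J}{8e}\ge2^{\delta J}+2
\]
coordinates when $J_0$ is large, because $2e^{-1/4}>\sqrt2$. Choose two of the points, $\omega_1$ and $\omega_2$, on distinct coordinates outside the support of $y$. Let $v=\omega_1-\omega_2$. Then $Av=b_{k_0\omega_1}-b_{k_0\omega_2}$ lies in the range of $\Sigma$, and $(Av)^\top\Sigma^+Av\le16n$.

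Define $\phi_k(\omega)=b_{k\omega}^\top\Sigma^+Av$ if $k$ is active and $\omega\in\Omega_k$, and $\phi_k(\omega)=0$ otherwise. The centering of $b_{k\omega}$ and the definition of $\Sigma$ give
\begin{align}
\sum_\omega\nu_k(\omega)\phi_k(\omega)&=0\quad\text{for every }k,\label{eq:a}\\
\sum_k\beta_k\sum_\omega\nu_k(\omega)\phi_k(\omega)A\omega&=\Sigma\Sigma^+Av=Av,\label{eq:b}\\
\sum_k\beta_k\sum_\omega\nu_k(\omega)\phi_k(\omega)^2&=(Av)^\top\Sigma^+Av\le16n.\label{eq:c}
\end{align}

\paragraph{The update.}
For $\xi\in\Xi$ and $\varepsilon\in\{-1,1\}$, put $\theta_k(\omega)=\xi\sqrt k\,\phi_k(\omega)$. Add $\varepsilon\xi v$ to $y$. For each $k$ and $\omega$, add the number $\varepsilon\theta_k(\omega)\nu_k(\omega)$ to $\nu_k(\omega)$ if $|\theta_k(\omega)|\le1$, and to $\gamma_k(\omega)$ otherwise.

Since $\mu_k\sqrt k=\beta_k$, equations \eqref{eq:b} and \eqref{eq:a} preserve the two identities in \eqref{eq:invariant}. An entry of $\nu_k$ changes only if it is at most $h_k$, and it is then multiplied by a number in $[0,2]$. So the inequalities in \eqref{eq:invariant} are preserved as well.

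Average over the two values of $\varepsilon$. The increase of $\|\gamma_k\|_2^2$ is then the sum of $\nu_k(\omega)^2\theta_k(\omega)^2$ over the points with $|\theta_k(\omega)|>1$, and $\nu_k(\omega)\le h_k$ at those points. Together with \eqref{eq:psi} and \eqref{eq:c}, this shows that the average increase of $\Phi$ is at most
\begin{equation}\label{eq:increase}
\sum_k\frac{\beta_k}k\sum_\omega\nu_k(\omega)\theta_k(\omega)^2+R(\xi)\le16n\xi^2+R(\xi),
\end{equation}
where
\[
R(\xi)=\sum_k\beta_k\sum_\omega\nu_k(\omega)\,|\theta_k(\omega)|\,1_{\{|\theta_k(\omega)|>1\}}.
\]

\paragraph{Choice of the step size.}
For every $a>0$, summing a geometric series gives
\[
\sum_{\xi\in\Xi}\frac{\xi a\,1_{\{\xi a>1\}}}{\xi^2}=a\sum_{\xi\in\Xi,\ \xi>1/a}\frac1\xi\le2a^2.
\]
Apply this with $a=\sqrt k\,|\phi_k(\omega)|$ and use \eqref{eq:c}. We obtain $\sum_{\xi\in\Xi}R(\xi)/\xi^2\le32Jn$. Hence some $\xi\in\Xi$ satisfies
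\[
R(\xi)\le\frac{32J}{W}\,n\xi^2\le\frac{128}\delta\,n\xi^2.
\]
Fix this $\xi$. By \eqref{eq:increase}, one of the two signs increases $\Phi$ by at most $136n\xi^2/\delta$. We perform the update with that sign.

\paragraph{Running the process.}
Repeat the step, and stop as soon as the sum of the squared step sizes reaches $\tau/n$. This sum never exceeds $2\tau/n$, so at all times
\[
\Phi\le272\tau/\delta<1/32.
\]
There are at most $J^24^{W-1}$ steps, so at all times $\|y\|_0\le2J^22^{\delta J/2}\le2^{\delta J}$ when $J_0$ is large. Every step is therefore legitimate. The vectors $v$ have disjoint supports, and thus the final head satisfies $\|y\|_2^2\ge2\tau/n$.

It remains to bound each level separately. An inactive level is never modified. Consider the last step at whose start level $k$ was active. Before that step, $\|\gamma_k\|_1\le1/16$ and $\|\gamma_k\|_2^2\le kh_k/16$. During it, \eqref{eq:c} gives
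\[
\sum_\omega\nu_k(\omega)\theta_k(\omega)^2\le\frac{16kn\xi_0^2}{\beta_k}\le32\tau\le1.
\]
Hence the increment of $\gamma_k$ has $\ell_1$ norm at most $1$ and $\ell_2$ norm at most $\sqrt{h_k}$. At the end, $\|\gamma_k\|_1\le2$ and $\|\gamma_k\|_2\le2\sqrt{kh_k}$. By \eqref{eq:invariant}, $\|\nu_k\|_1\le3$ and $\|\nu_k\|_2^2\le6h_k$. Consequently
\[
\|z_k\|_1\le5,\qquad\|z_k\|_2^2\le2(\|\nu_k\|_2+\|\gamma_k\|_2)^2\le40kh_k\lesssim2^k/N.
\]
This proves \eqref{eq:goal}. \quad$\square$

\subsection{Proof of Lemma \ref{lm:assemble}}

Rank the entries of $z_k$ by decreasing magnitude. For an integer $t\ge0$, let $f_{k,t}$ be the part of $z_k$ whose ranks lie in $(2^{1-t}m_k,2^{2-t}m_k]$. Then $z_k=\sum_tf_{k,t}$, and
\[
\|f_{k,t}\|_0\le2^{2-t}m_k,\qquad\|f_{k,t}\|_\infty\le\frac{\|z_k\|_2}{\sqrt{2^{1-t}m_k}}\le\frac{2^{(t+1)/2}}{m_k}.
\]
Put $f_t=2^{-(t+1)/2}\sum_k\mu_kf_{k,t}$. Level $k$ contributes at most $\alpha_k-\alpha_{k-1}$ in absolute value to each entry of $f_t$. In particular, $\|f_t\|_\infty\le\alpha_J$.

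Let $0\le\lambda<\alpha_J$, and let $k$ be the first index with $\alpha_k>\lambda$. The levels below $k$ contribute at most $\alpha_{k-1}\le\lambda$ in total. So an entry of $f_t$ can exceed $\lambda$ in magnitude only on the support of some $f_{l,t}$ with $l\ge k$. Therefore
\begin{equation}\label{eq:distribution}
\#\{j:|f_t(j)|>\lambda\}\le\sum_{l\ge k}2^{2-t}m_l\le2^{3-t}m_k\le2^{3-t}\,\#\{j:u_j>\lambda\}.
\end{equation}
For $t\ge3$, this says that $D_{2^{t-3}}f_t$ is defined and is at most $u$. By \eqref{eq:dilation}, $\|f_t\|_K\le\kappa2^{-(t-3)/p}$. For $t<3$, split $f_t$ into eight vectors according to rank modulo $8$. By \eqref{eq:distribution}, each has rearrangement at most $u$, so $\|f_t\|_K\lesssim1$.

The Aoki--Rolewicz theorem \cite{kpr} provides $r\in(0,1]$ and $C$, depending only on $\kappa$, such that $\|\sum_tx_t\|_K^r\le C\sum_t\|x_t\|_K^r$ for all finite families. Since $p<2$,
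\[
\Big\|\sum_k\mu_kz_k\Big\|_K^r=\Big\|\sum_t2^{(t+1)/2}f_t\Big\|_K^r\lesssim\sum_{t\ge0}2^{-rt(1/p-1/2)}\lesssim1.\quad\square
\]

\subsection{Proof of Theorem \ref{th:upper}}

We work on the event of Lemma \ref{lm:gaussian}, with $s=\lfloor c_1n/L\rfloor<n$. It suffices to show that every $x\in K$ satisfies
\begin{equation}\label{eq:middle}
\sum_{s<i\le n}w_ix_i^*\lesssim\sqrt n\,\rho_n(K).
\end{equation}
Define $v\in K$ by $v_i=x^*_{i\vee(s+1)}$ for $i\le n$, and $v_i=0$ for $i>n$. Since $w_{s+1}^2\le L+\log(L/c_1)\lesssim L$, the left side of \eqref{eq:middle} is at most $C\sqrt L\,\|v\|_1$. Let $t=\lceil2n/(s+1)\rceil$, so that $t\lesssim L$.

Suppose first that $t\le\sqrt{N/n}$. By \eqref{eq:dilation}, $u=D_tv/(\kappa t)$ belongs to $K$. It is constant on its first $2n$ coordinates, so at least half of its $\ell_1$ norm lies beyond coordinate $n$. It is supported on $i\le\sqrt{Nn}$, where $w_i^2\ge L/2$. Thus $\sqrt n\,\rho_n(K)\ge\sqrt{L/2}\,\|v\|_1/(2\kappa)$, which gives \eqref{eq:middle}.

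If $t>\sqrt{N/n}$, then $N/n$ is bounded by an absolute constant, and so is $N/(s+1)$. Since $x_{s+1}^*{\bf 1}_{s+1}\in K$, the quasi-triangle inequality gives $cx^*_{s+1}{\bf 1}_N\in K$. Hence $\sqrt n\,\rho_n(K)\gtrsim Nx_{s+1}^*\gtrsim\sqrt L\,\|v\|_1$. \quad$\square$

\subsection{Proof of Theorem \ref{th:lower}}

We may assume $\delta\le1/2$. Fix $A\in\bbR^{n\times N}$, and choose $u=u^*\in K$ with $\sum_{i>n}w_iu_i\ge\sqrt n\,\rho_n(K)/2$. Let $J=\lceil\log_2(N/n)\rceil$, and take $c_0,J_0$ from Lemma \ref{lm:core}.

\paragraph{Bounded ratio.}
Suppose that $N/n$ is bounded by a constant. An extreme point $x$ of $\ker A\cap[-1,1]^N$ has at least $N-n$ entries equal to $\pm1$. Since $u_n{\bf 1}_n\in K$, the quasi-triangle inequality gives $cu_nx\in K$. Therefore
\begin{equation}\label{eq:bounded}
\rad(K,A)\gtrsim u_n\sqrt N\gtrsim\frac1{\sqrt n}\sum_{i>n}w_iu_i\gtrsim\rho_n(K).
\end{equation}

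\paragraph{Large ratio.}
We may now assume $J\ge J_0\vee(32/c_0^2)$. Define $m_k,\alpha_k,\mu_k$ by \eqref{eq:levels}, and note that $n/2<m_J\le n$. Summation by parts, with $m_{k+1}\sqrt{k+1}\le2^{-1/2}m_k\sqrt k$, gives
\[
\sum_{k=1}^J\mu_k\sqrt k\ge(1-2^{-1/2})\sum_{k=1}^J\alpha_km_k\sqrt k.
\]
Every index $i>n$ belongs to $(m_k,2m_k]$ for some $1\le k\le J$. This interval contains at most $3m_k$ integers, and on it $u_i\le\alpha_k$ and $w_i^2\le2k$. Thus
\begin{equation}\label{eq:musum}
\sum_k\mu_k\sqrt k\gtrsim\sum_{i>n}w_iu_i\gtrsim\sqrt n\,\rho_n(K).
\end{equation}

Apply Lemma \ref{lm:core} to these $\mu_k$. By \eqref{eq:musum}, the head satisfies $\|y\|_2\gtrsim\rho_n(K)$. By Lemma \ref{lm:sparsify}, we can change each $z_k$, without changing $Az_k$, so that $\|z_k\|_0\le4m_k$ and $\|z_k\|_2\le2/\sqrt{m_k}$. Put $z=\sum_k\mu_kz_k$. Then $x=y-z$ lies in $\ker A$.

The sequence $km_k$ is nonincreasing, so $km_k\ge Jn/2$. Hence
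\[
\|z\|_2\le\sum_k\frac{2\mu_k}{\sqrt{m_k}}\le\sqrt{\frac8{Jn}}\sum_k\mu_k\sqrt k\le\frac{\|y\|_2}2,
\]
and $\|x\|_2\ge\|y\|_2/2$. Lemma \ref{lm:assemble} gives $\|z\|_K\lesssim1$. By \eqref{eq:dilation}, $\|{\bf 1}_m\|_K\le\kappa m$ for all $m$, so
\[
\|y\|_K\le\kappa\|y\|_0\|y\|_\infty\le\kappa(2N/n)^\delta\|y\|_2.
\]
We conclude that
\[
\rad(K,A)\ge\frac{\|x\|_2}{\|x\|_K}\gtrsim\frac{\|y\|_2}{1+(N/n)^\delta\|y\|_2}\gtrsim\rho_n(K)\wedge(n/N)^\delta.
\]
This proves the first assertion.

Theorem \ref{th:upper} gives the upper bound in \eqref{eq:sharp}. If $\rho_n(K)\le B(n/N)^\delta$, the lower bound follows at once from the first assertion. If $d^n(K)\le B(n/N)^\delta$, apply the first assertion with $\delta/2$. When $N/n$ exceeds a constant depending on $p,\kappa,\delta,B$, the minimum there must equal $\rho_n(K)$. Otherwise \eqref{eq:bounded} applies. \quad$\square$

\subsection{Proof of Corollary \ref{co:examples}}

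By Theorem \ref{th:lower}, we need only check \eqref{eq:dilation} and evaluate $\rho_n(K)$.

In Part 1, $\|x\|_K=\|x\|_p\vee(\|x\|_1/\Lambda)$, and \eqref{eq:dilation} holds with $\kappa=1$. Let $m=\Lambda^{p'}$. For $i>n$,
\[
w_i\le\sqrt{\log\{eN/(n\vee m)\}}+\sqrt{\log(m/i)}\,1_{\{i<m\}}.
\]
The last term has $\ell_{p'}$ norm at most $Cm^{1/p'}=C\Lambda$, so H\"older's inequality gives the upper estimate for $\rho_n(K)$. For the lower estimate take $u=(\Lambda/M){\bf 1}_M\in K$, where $M=\lceil m\rceil\vee2n$.

In Part 2, write $x^*$ as a nonnegative combination of the vectors ${\bf 1}_m$. The norm is linear on such combinations, and $t^{1/p}\Lambda_m\le\Lambda_{tm}\le t\Lambda_m$. This gives \eqref{eq:dilation} and also
\[
\sqrt n\,\rho_n(K)=\max_m\Lambda_m^{-1}\sum_{n<i\le m}w_i.
\]
The sum is always at most $Cmw_m$, and it is at least $mw_m/2$ for $m\ge2n$. For $n\le m\le2n$, the ratio $mw_m/\Lambda_m$ is comparable to its value at $2n$.

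In Part 3, \eqref{eq:dilation} with $p=1$ follows from $\sum_{t(j-1)<i\le tj}i^{r-1}\asymp t^rj^{r-1}$. With $r'=r/(r-1)$, H\"older's inequality gives
\[
\sqrt n\,\rho_n(K)\le\Big(\sum_{i>n}w_i^{r'}/i\Big)^{1/r'}\le L^{3/2-1/r}.
\]
The vector $u_i=L^{-1/r}/(i\vee n)$ belongs to $K$ and attains this order. Finally, $n\ge(N/n)^{1/B}$ implies $\rho_n(K)\lesssim(n/N)^{1/(4B)}$. \quad$\square$

\subsection{Proof of Theorem \ref{th:floor}}

The constant vector with entries $\eta\sqrt n/N$ shows that $\rho_n(K)\gtrsim\eta$. The function $u\mapsto\sum_iw_{i\vee n}u_i^*$ is a norm, and the triangle inequality bounds it on $K$ by $\sqrt L+C\eta\sqrt n$. Hence $\rho_n(K)\lesssim\eta$.

Let $g$ be the first column of $G$, and let $G'$ consist of the others. We use the Gaussian form of the theorem on Euclidean subspaces of $\ell_1$ \cite{flm}: if $N\ge Cn$, then with probability at least $1-e^{-cN}$,
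\[
\|(G')^\top\theta\|_1\ge c_2N\|\theta\|_2\quad\text{for all }\theta\in\bbR^n,
\]
where $0<c_2<1$ is absolute. By duality, $G'[-1,1]^{N-1}$ then contains the Euclidean ball of radius $c_2N$. Also, $\|g\|_2\le2\sqrt n$ with probability at least $1-e^{-cn}$. On these events there is $v$ with $\|v\|_\infty\le\eta\sqrt n/N$ and $G'v=-c_2\eta g/2$. The vector $(c_2\eta/2,v)$ lies in $K\cap\ker G$, so $\rad(K,G)\ge c_2\eta/2$.

For the upper bound, fix $S\subset\bbF_q$ with $|S|=D=\lceil q^{1/3}\rceil$. Index the columns of $A$ by the affine functions $f$ on $\bbF_q$ and the rows by $(a,b)\in S\times\bbF_q$. The corresponding entry is $1_{\{f(a)=b\}}$. Two distinct affine functions agree in at most one point. Let $x\in K\cap\ker A$, and add the $D$ equations that involve $x_f$. We obtain
\[
Dx_f=-\sum_{f'\in\Gamma(f)}x_{f'}
\]
for a set $\Gamma(f)$ of $D(q-1)$ functions. Write $x=x'+x''$ with $\|x'\|_1\le1$ and $\|x''\|_\infty\le\sqrt n/N$. Then
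\[
\|x\|_\infty\le\frac1D+\frac{\sqrt n}q\lesssim n^{-1/4},\qquad\|x''\|_2\le\frac{\sqrt n}q\lesssim n^{-1/4}.
\]
Since $\|x\|_2^2=\langle x,x'\rangle+\langle x,x''\rangle\le\|x\|_\infty+\|x\|_2\|x''\|_2$, it follows that $\|x\|_2\lesssim n^{-1/8}$. \quad$\square$

\subsection{Proof of Theorem \ref{th:low}}

Put $\Lambda=\sqrt{n/\log n}$. The verification of Assumption \ref{as:main} and the evaluation of $\rho_n(K)$ in Part 1 of Corollary \ref{co:examples} did not use the accuracy condition. Since $n\vee\Lambda^3\le q^3$, they give $\rho_n(K)\asymp\Lambda\sqrt{(\log n)/n}=1$.

Index the columns of $A$ by the polynomials $f$ of degree at most $3$ over $\bbF_q$ and the rows by $(a,b)\in\bbF_q^2$, with entries $1_{\{f(a)=b\}}$. Two distinct polynomials agree in at most three points. For $x\in K\cap\ker A$, adding the $q$ equations that involve $x_f$ gives $q|x_f|\le3\|x\|_1\le3\Lambda$. Thus $\|x\|_\infty\le3/\sqrt{\log n}$, and
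\[
\|x\|_2^2\le\|x\|_\infty^{1/2}\,\|x\|_{3/2}^{3/2}\lesssim(\log n)^{-1/4}.\quad\square
\]

\appendix

\section{Technical Lemmas}\label{sec:technical}

Both lemmas in this appendix are standard. The sorted weights in the first are familiar from the analysis of the Slope estimator \cite{blt}, and the second is the usual rounding to a basic solution.

\begin{Lemma}[Gaussian kernels]\label{lm:gaussian}
There is an absolute constant $0<c_1<1$ such that, with $s=\lfloor c_1n/L\rfloor$ and with probability at least $1-e^{-cn}$,
\[
\|x\|_2\le\frac1{c_1\sqrt n}\sum_{i>s}w_ix_i^*\qquad\text{for all }x\in\ker G.
\]
\end{Lemma}

{\bf\noindent Proof of Lemma \ref{lm:gaussian}.}
Let $g$ be a standard normal vector in $\bbR^N$. Gordon's theorem \cite{gordon} implies that a closed subset $T$ of the unit sphere with $\bbE\sup_{x\in T}\langle g,x\rangle\le\sqrt n/4$ is disjoint from $\ker G$ with probability at least $1-e^{-cn}$. We apply it to
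\[
T=\Big\{x:\|x\|_2=1,\ \sum_{i>s}w_ix_i^*\le c_1\sqrt n\Big\},
\]
which we may assume is nonempty. Put $Z=N^{-1}\sum_j\exp(g_j^2/4)$, so that $Z\ge1$ and $\bbE Z=\sqrt2$. From $i\exp\{(g_i^*)^2/4\}\le NZ$ we get $(g_i^*)^2\le4w_i^2(1+\log Z)$. By Jensen's inequality, $\bbE\max_i(g_i^*/w_i)\le3$. If $s\ge1$, then also
\[
\sum_{i\le s}w_i^2\le s\log(e^2N/s)\le c_1n\{3+\log(1/c_1)\},
\]
and the final bound is trivial for $s=0$. By the rearrangement and Cauchy--Schwarz inequalities,
\[
\bbE\sup_{x\in T}\langle g,x\rangle\le3\sqrt n\,\Big[\sqrt{c_1\{3+\log(1/c_1)\}}+c_1\Big].
\]
This is at most $\sqrt n/4$ when $c_1$ is small. \quad$\square$

\begin{Lemma}[Support reduction]\label{lm:sparsify}
Let $A\in\bbR^{n\times N}$ and $m\ge n/2$. If $\|z\|_1\le1$ and $\|z\|_2^2\le1/m$, then there is $\tilde z$ with $A\tilde z=Az$, $\|\tilde z\|_0\le4m$, and $\|\tilde z\|_2\le2/\sqrt m$.
\end{Lemma}

{\bf\noindent Proof of Lemma \ref{lm:sparsify}.}
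Write $z=z'+z''$, where $z'$ contains the entries of magnitude greater than $1/m$. Then $\|z'\|_0\le m$ and $\|z'\|_2\le1/\sqrt m$.

Suppose more than $n$ entries of $z''$ have magnitude strictly between $0$ and $1/m$. Then some nonzero vector of $\ker A$ is supported on these entries. The $\ell_1$ norm is locally affine along this vector, so it does not increase in one of the two directions. Move in that direction until another entry reaches $0$ or $\pm1/m$. After finitely many such moves, at most $n$ entries are strictly in between. The resulting vector $\bar z$ satisfies $A\bar z=Az''$, $\|\bar z\|_1\le1$ and $\|\bar z\|_\infty\le1/m$. Thus $\|\bar z\|_0\le m+n\le3m$ and $\|\bar z\|_2\le1/\sqrt m$. Take $\tilde z=z'+\bar z$. \quad$\square$

\end{document}
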